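# Scaling Invariance: The Saturation Law under Arbitrarily Weak Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a family of area-preserving mappings whose angle diverges at vanishing action, simulations show that the root mean square action grows diffusively and levels off at a height proportional to $\epsilon^{1/(1+\gamma)}$. That height serves as the order parameter of the transition from integrability to non-integrability. We prove this law for every $\gamma>0$ when the mapping is perturbed by noise of arbitrarily small amplitude, and we bound its prefactor. For $\gamma=1$ the prefactor lies between $0.5819$ and $0.5858$. When the noise is as small as any power of $\epsilon$, the saturation exponent holds from the predicted crossover time onward. At fixed noise we prove that the curves collapse onto a single function, with all three predicted exponents. Without noise we locate the first invariant spanning curve. The lower bound on the order parameter at exactly zero noise remains open.

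## I. A PLATEAU

Release an ensemble near zero action in a weakly perturbed twist mapping. It first spreads like a random walk, and then it stops spreading. Leonel [1] reads the height of this plateau as the order parameter of a continuous phase transition. The evidence is numerical, supported by a diffusion equation that assumes random phases.

That assumption fails where the plateau is decided. Near the border of the chaotic sea the phases are strongly correlated, and islands and partial barriers obstruct the motion. We derive the plateau with these structures present. The one change we make to the model is an error at each step, which may be as small as one likes.

## II. INTRODUCTION

The problem descends from Fermi's mechanism for cosmic rays [2] and from the bouncing-particle model built on it [3]. Scaling hypotheses for its chaotic sea were introduced in Ref. [4] and extended to a family of mappings in Ref. [5]. They involve three exponents:

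1. the action grows as $(n\epsilon^2)^\beta$ at short times;
2. it saturates at $I_{\rm sat}\propto\epsilon^\alpha$;
3. the crossover occurs at $n_x\propto\epsilon^z$.

The values reported in Ref. [1] are

$$\beta=\frac12,\qquad \alpha=\frac1{1+\gamma},\qquad z=-\frac{2\gamma}{1+\gamma}.\tag{1}$$

The analytical arguments for them [5,6], including the most recent [7], place a reflecting wall where the mapping resembles the critical standard map. They then assume a constant diffusion coefficient below that wall.

Rigorous work has concentrated on the standard map at large parameter. A central limit theorem holds for times up to a small power of the parameter [8]. Large Lyapunov exponents were obtained first with very weak noise [9] and recently without noise [10,11]. These theorems do not address saturation, where the local parameter ranges from infinity down to the breakup of the last invariant curve.

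Regularizing the standard map by noise goes back to Ref. [12]. To our knowledge, the saturation law has not previously been proved for the mapping below, with or without noise.

## III. THE MAPPING AND ITS LOCAL FORM

Fix $\gamma>0$ and consider

$$I_{n+1}=I_n+\epsilon\sin\theta_n,\qquad \theta_{n+1}=\theta_n+|I_{n+1}|^{-\gamma}\pmod{2\pi}.\tag{2}$$

From now on $\alpha$ and $z$ denote the numbers in Eq. (1). Put

$$\delta=\epsilon^{1-\alpha},\qquad y=I/\epsilon,\qquad x=I/\epsilon^\alpha=\delta y,$$

so that $\epsilon^z=\delta^{-2}$. The mapping becomes

$$T(\theta,y)=\big(\theta+\Omega(y+\sin\theta),\ y+\sin\theta\big),\qquad \Omega(y)=\delta^{-1}|\delta y|^{-\gamma}.$$

Its twist is $|\Omega'(y)|=K(x):=\gamma|x|^{-1-\gamma}$. The mapping is invertible off a null set, preserves $dm=d\theta\,dy/2\pi$, and commutes with $(\theta,y)\mapsto(\theta+\pi,-y)$.

The noisy dynamics of $Z=(\theta,y)$ is

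$$Z_{n+1}=T(Z_n)+\sigma\xi_n,\qquad 0<\sigma\le1,\tag{3}$$

with independent standard Gaussian vectors $\xi_n$. The error in the action is thus $\sigma$ times the size of one kick. The initial ensemble is uniform on $|I|\le\epsilon$, and we observe

$$I_{\rm rms}^2(n)=\frac1n\sum_{j=0}^{n-1}\mathbb E\,I_j^2 .$$

We write $I^R_{\rm rms}$ for the same quantity with $|I_j|$ capped at $R\epsilon^\alpha$. Noise eventually carries orbits across every invariant curve, and the cap limits the weight of those that have leaked.

Call $y_k>0$ a resonance if $\Omega(y_k)\in2\pi\mathbb Z$, and label the resonances in increasing order. Suppose $\delta y_k\to x>0$ as $\epsilon\to0$, and put $K=K(x)$. Then $y_{k+1}-y_k\to2\pi/K$. In the variable $v=y-y_k$, the mapping converges on compact complex sets to

$$S_K(\theta,v)=\big(\theta-K(v+\sin\theta),\ v+\sin\theta\big).\tag{4}$$

This is the standard map in the variables $(\theta+\pi,-Kv)$.

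A *spanning curve* is a non-contractible simple closed curve. A *KAM curve* is an analytic invariant spanning curve on which the motion is analytically conjugate to a Diophantine rotation. Let $K_c$ be the supremum of the parameters at which $S_K$ has an invariant spanning curve, and $K_r$ the supremum of those at which it has a KAM curve. The computer-assisted theorems of Refs. [13,14] give

$$0.9716\le K_r\le K_c\le 63/64.\tag{5}$$

Numerical work suggests that both equal $0.9716\ldots$ [15]. We set $x_c=(\gamma/K_c)^\alpha$ and $x_r=(\gamma/K_r)^\alpha$, so that $1\le x_r/x_c\le1.0132^\alpha$.

We use two classical theorems on exact area-preserving twist mappings.

**(B) Birkhoff [16].** An invariant spanning curve is a Lipschitz graph, with a constant controlled by the twist and the derivative of the mapping near it. If all orbits starting below one level stay below a second level, an invariant spanning curve lies between the two levels.

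**(K) KAM theorem with Lipschitz dependence on the frequency [17]**, applied in the Birkhoff normal form around the curve. Suppose $S_K$ has a KAM curve. There is $c>0$ such that every exact analytic mapping close enough to $S_K$ on a complex neighborhood of the curve has a family of invariant graphs $v=\varphi_\omega(\theta)$ near it. The index $\omega$ runs over a compact set $\mathcal C$ of measure $|\mathcal C|\ge c$, and

$$|\varphi_\omega'|\le 1/c,\qquad c|\omega-\omega'|\le|\varphi_\omega-\varphi_{\omega'}|\le|\omega-\omega'|/c .$$

## IV. CRITICAL EXPONENTS

Throughout, $b'<x_c$, $b>x_r$ and $R>x_r$ are fixed positive numbers. The constants $c,C>0$ may depend on them and on $\gamma$. They do not depend on $\epsilon$, $\sigma$ or $n$ unless we say so.

**Result 1 (size of the chaotic domain, no noise).** For small $\epsilon$, every orbit of Eq. (2) with $|I_0|\le\epsilon$ stays in $|I|<b\epsilon^\alpha$. No invariant spanning curve meets $0<|I|\le b'\epsilon^\alpha$, and a set of these initial conditions of positive area travels beyond $b'\epsilon^\alpha$.

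**Result 2 (saturation under extremely weak noise).** Let $\epsilon$ be small and $N=3+\lceil\ln(1/\sigma)\rceil$. If $N\le c\,\epsilon^{-\gamma/(6+\gamma)}$, then

$$I_{\rm rms}(n)\ge c\min\Big\{\frac{\epsilon\sqrt n}{N},\ \frac{\epsilon^\alpha}{N^{5\alpha}}\Big\}\qquad\text{for all }n\ge1.\tag{6}$$

For every $\sigma$,

$$I_{\rm rms}(n)\le b\,\epsilon^\alpha\qquad\text{for }n\le\frac{c\,\epsilon^z}{\sigma^2\ln(1/\epsilon\sigma)}.\tag{7}$$

For example, $\sigma=\epsilon^{100}$ gives $I_{\rm rms}=\epsilon^{\alpha+o(1)}$ throughout $\epsilon^z\le n\le\epsilon^{z-199}$. At $n=\epsilon^z$ the accumulated noise in the action is only of order $\sigma\epsilon^\alpha$, so the transport is done by the deterministic kicks.

**Result 3 (order parameter).** Put $\tau=n\sigma^2\epsilon^{-z}$. For each $\eta>0$ there is $\tau_1>0$ with the following property. Given $0<\tau_0<\tau_1$, for all sufficiently small $\epsilon$ and $\sigma$, with no relation between them,

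$$\frac{x_c}{\sqrt3}-\eta\ \le\ \frac{I^R_{\rm rms}(n)}{\epsilon^\alpha}\ \le\ \frac{x_r}{\sqrt3}+\eta\qquad\text{whenever }\tau_0\le\tau\le\tau_1.\tag{8}$$

The cap affects only a fraction $O(\tau^{1/4})$ of the orbits.

Call this plateau value $I_{\rm sat}$. For $\gamma=1$, Eq. (5) places the limiting values of $I_{\rm sat}/\sqrt\epsilon$ in $[0.5819,\,0.5858]$. Since $2^\alpha x_c>x_r$, the finite-difference susceptibility $[I_{\rm sat}(2\epsilon)-I_{\rm sat}(\epsilon)]/\epsilon$ is of exact order $\epsilon^{-\gamma/(1+\gamma)}$, and it diverges.

**Result 4 (universal curve).** Fix $\sigma$. Let

$$D(K)=\frac14+\frac{\sigma^2}2+\sum_{j\ge1}\mathbb E[\sin\theta_0\sin\theta_j],\tag{9}$$

computed for $S_K$ with the noise of Eq. (3) and uniform initial data on one period. Let $\mathcal P$ solve $\partial_t\mathcal P=\partial_x\big(D(K(x))\,\partial_x\mathcal P\big)$ with unit mass initially at $x=0$. Then for every $t>0$,

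$$\lim_{\epsilon\to0}\frac{I^R_{\rm rms}(\lceil t\epsilon^z\rceil)}{\epsilon^\alpha}=U(t),\qquad U(t)^2=\frac1t\int_0^t\!\!\int\min(x^2,R^2)\,\mathcal P(x,s)\,dx\,ds.\tag{10}$$

Moreover $U(t)^2\sim(\frac14+\frac{\sigma^2}2)\,t$ as $t\to0$.

Equation (10) is the scaling collapse, with all three exponents of Eq. (1).

## V. THE TRANSITION AND ITS ORDER PARAMETER

### A. Broken symmetry and invariant spanning curves

For $\epsilon\ne0$ the action is no longer conserved. We first show where its conservation is lost, and then construct an invariant that survives at the border.

**No curves below $x_c$.** Choose $0<y_*\le1$, and replace $\Omega$ on $y<y_*$ by its tangent line at $y_*$. This gives a twist mapping $\tilde T$ of the whole cylinder. Any invariant spanning curve of $T$ in $y>0$ is also one of $\tilde T$ when $y_*$ is small enough.

Suppose an invariant spanning curve of $\tilde T$ meets $x\le b'$. By (B) it is a graph $y=\varphi(\theta)$. The induced circle homeomorphism $h$ obeys

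$$h(\theta)-\theta=\Omega(\varphi(h(\theta))),\qquad \varphi(h(\theta))-\varphi(\theta)=\sin\theta .$$

The first identity shows that $\Omega$ varies by less than $2\pi$ along the curve. The curve therefore has height $O(1)$ in $y$. The second shows that its height is at least one, so $K<2\pi$ somewhere on it. Hence the curve lies at values of $x$ bounded away from zero.

If such curves existed along a sequence $\epsilon\to0$, they would be uniformly Lipschitz. Centered at nearby resonances, a subsequence would converge to an invariant graph of $S_{K(x)}$ with $x\le b'<x_c$. This contradicts the definition of $K_c$.

Now take $y_*=1$. By (B), an orbit of $\tilde T$ runs from $y<0$ to $x>b'$. Its last point with $y\le1$ has $y>0$, and from there on it is an orbit of $T$. Nearby initial conditions also reach $x>b'$.

**A conserved quantity near $x_r$.** Choose $K_1$ at which the standard map has a KAM curve, with $x_1=(\gamma/K_1)^\alpha<b$. For small fixed $r$ and small $\epsilon$, theorem (K) applies around every resonance with $|\delta y_k-x_1|\le r$. The resulting curves and their mirror images confine the orbits. This completes the proof of Result 1.

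Around each such resonance, define $F_k=|\mathcal C\cap(-\infty,\omega]|/|\mathcal C|$ on the graph of $\varphi_\omega$, with $\omega$ oriented to increase upward. Extend $F_k$ by constants to the gaps, by $0$ below the family and by $1$ above it.

Each $F_k$ is invariant and uniformly Lipschitz, and its gradient is supported in $|y-y_k|\le C$. There are of order $1/\delta$ such resonances. Averaging the $F_k$ and adding the mirror image gives $0\le F\le1$ with

$$F\circ T=F,\quad F=0\text{ on }|y|\le1,\quad F=1\text{ on }|x|\ge b,\quad |\nabla F|\le C\delta,\quad\|\nabla F\|^2\le C\delta.\tag{11}$$

Gradients are taken in $(\theta,y)$, and unmarked norms and inner products are those of $L^2(m)$.

### B. Elementary excitations

Let $H=e^{\sigma^2\nabla^2/2}$. Densities evolve by $\rho_{n+1}=Q\rho_n$, where $Qf=H(f\circ T^{-1})$ and $\rho_0=\frac12\mathbf 1_{|y|\le1}$. The operator $Q$ preserves positivity, mass and constants. We measure the effect of one step by the energy $\mathcal E(f)=\langle f,(1-Q)f\rangle$. Expanding the squares gives

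$$2\mathcal E(f)=\|Hf-f\circ T^{-1}\|^2+\|f\|^2-\|Hf\|^2 .$$

Put $u=Hf$. In Fourier variables both $se^{-s}$ and $(1-e^{-s/2})^2$ are at most $1-e^{-s}$. Consequently

$$\sigma^2\|\nabla u\|^2+\|u-f\|^2+\|u-f\circ T^{-1}\|^2+\|u\circ T-u\|^2\le C\,\mathcal E(f).\tag{12}$$

We also need truncations. For $f\ge0$ and $h>0$, put $f_1=\min(f,h)$ and $f_2=(f-h)_+$. Then $\langle f_1,f_2\rangle=h\int f_2\,dm$, and this number bounds both $\langle f_1,Qf_2\rangle$ and $\langle f_2,Qf_1\rangle$. Hence

$$\mathcal E(f_i)\le\langle f_i,(1-Q)f\rangle,\qquad i=1,2.\tag{13}$$

We use two time averages,

$$\bar\rho_n=\frac1n\sum_{j<n}\rho_j,\qquad G_n=\frac1{n+1}\sum_{j\ge0}\Big(\frac n{n+1}\Big)^j\rho_j .$$

They satisfy $\bar\rho_n\le eG_n$ and $(1-Q)G_n=(\rho_0-G_n)/n$. Both are nonnegative, have mass at most one, and obey $(1-Q)f\le\rho_0/n$.

Any $f$ with these three properties has small energy. Let $\bar u$ be the angular mean of $u=Hf$. The one-dimensional inequality $\sup\bar u\le C\|\bar u\|_1^{1/3}\|\bar u'\|_2^{2/3}$ and Eq. (12) give

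$$n\mathcal E(f)\le\langle f,\rho_0\rangle\le C\big(\mathcal E(f)/\sigma^2\big)^{1/3}+C\mathcal E(f)^{1/2}.$$

It follows that

$$\mathcal E(f)\le C\sigma^{-1}n^{-3/2}.\tag{14}$$

**Leakage.** Remove each orbit when it enters $|x|\ge b$. Let $\tilde\rho_j$ be the surviving density and $f=n^{-1}\sum_{j<n}\tilde\rho_j$. This $f$ has the three properties, so Eq. (14) applies.

The function $\Phi=1-F$ is invariant and vanishes where orbits are removed. Telescoping gives

$$1-\langle\tilde\rho_n,\Phi\rangle=n\langle f\circ T^{-1},(1-H)\Phi\rangle .$$

Write $f\circ T^{-1}=(f\circ T^{-1}-u)+u$, and use

$$\|(1-H)\Phi\|\le\sigma\|\nabla\Phi\|,\qquad|\langle u,(1-H)\Phi\rangle|\le\sigma^2\|\nabla u\|\|\nabla\Phi\|.$$

Equations (11), (12) and (14) then yield

$$\mathbb P\big(\max_{j\le n}|x_j|\ge b\big)\le Cn\sigma\sqrt{\delta\,\mathcal E(f)}\le C\tau^{1/4}.\tag{15}$$

**Proof of Eq. (7).** Davies' inequality for the heat semigroup [18] reads

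$$\|e^{\lambda F}He^{-\lambda F}\|\le\exp\big(\tfrac12\lambda^2\sigma^2\|\nabla F\|_\infty^2\big).$$

Since $F$ is invariant, $\|e^{\lambda F}\rho_j\|\le e^{C\lambda^2\tau}$ for $j\le n$. Optimizing $\lambda$ gives $\|\rho_j\mathbf 1_E\|\le e^{-c/\tau}$, where $E=\{|x|\ge b\}$.

Equation (3) also gives $\mathbb E\,y_j^6\le Cn^6$. By Hölder's inequality,

$$\int_Ey^2\rho_j\le\Big(\int_E\rho_j^2\Big)^{1/4}\Big(\int y^6\rho_j\Big)^{1/2}\Big(\int_Ey^{-4}\Big)^{1/4}\le Cn^3e^{-c/2\tau}.$$

This is bounded in the range of Eq. (7), so $I_{\rm rms}\le b\epsilon^\alpha+C\epsilon$. Starting from a slightly smaller $b$ removes the last term.

### C. Topological defects

We now prove Eq. (6). The difficulty is that islands can hold orbits for very long times. We show that the averaged density is nearly constant on a large hyperbolic set, and then that the islands cannot store much additional mass.

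The first step is a finite-time version of Hopf's argument. Its curves come from boundary value problems, as in the anti-integrable limit [19] and in the bridge estimate of Refs. [10,11].

Let $\kappa=10^{-4}N^{-2}$ and $L=AN^5$, with $A$ a large constant. Define $\ell_*$ by $K(2\delta\ell_*)=L$. The hypothesis on $N$ gives $\ell_*\ge N+5$. An orbit of $T$ starting in $|y|\le\ell_*+5$ therefore sees $K\ge L$ and $\Omega\ge L/\gamma$ for $N$ steps in both directions of time. Put

$$B^\pm(\kappa)=\{|\cos\theta_{\pm j}|>\kappa\ \text{ for }0<j<N\}.$$

**Contracting curves.** Lift the angles so that $\theta_j-\theta_{j-1}=\Omega(y_j)$. Then $y_j=Y_j(\theta_j-\theta_{j-1})$, where $Y_j(p)=\pm\epsilon^{-1}p^{-1/\gamma}$ carries the sign of $y_j$. Orbits are the solutions of

$$\sin\theta_j=Y_{j+1}(\theta_{j+1}-\theta_j)-Y_j(\theta_j-\theta_{j-1}).\tag{16}$$

Within a bounded distance of the given arguments, $|Y_j'|+|Y_j''/Y_j'|\le C/L$. This holds however close the orbit comes to $y=0$.

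Start from $W\in B^+(\kappa/2)$. Hold $\theta_N$ fixed, shift $\theta_0$ by $s$ with $|s|\le2\pi$, and continue the solution of Eq. (16) for $0<j<N$. The Jacobian matrix $J$ is tridiagonal. Its diagonal entries are $\cos\theta_j+O(1/L)$, and its other entries are $O(1/L)$.

While $|\cos\theta_j|>\kappa/4$, the Neumann series gives

$$|d\theta_j/ds|\le q^j,\qquad q=C/(\kappa L).$$

Since $Nq/\kappa=O(1/A)$, the cosines change by much less than $\kappa$. The solution thus continues uniquely over the whole range of $s$. Denote its initial point by $W_s^+$. Along this stable curve,

$$|dy_1/ds|\le C/L,\qquad|\partial_sT^N(W_s^+)|\le q^{N-1}\le\sigma.\tag{17}$$

At fixed $\theta_0$, Cramer's rule gives

$$\Big|\frac{\partial y_1}{\partial\theta_N}\Big|=\frac{\prod_{j=1}^N|Y_j'|}{|\det J|},\qquad |\det J|=e^{O(Nq)}\prod_{0<j<N}|\cos\theta_j| .$$

Along the curve this derivative changes by a factor $e^{O(Nq/\kappa)}$. Since $dm=d\theta_0\,dy_1/2\pi$, the map $W\mapsto W_s^+$ has Jacobian in $[\frac12,2]$ when $A$ is large. It is injective because the continuation can be reversed.

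The same construction backward in time gives unstable curves $W_s^-$ for $W\in B^-(\kappa/2)$. In Eq. (17), $y_0$ and $T^{-N}$ replace $y_1$ and $T^N$.

**A Poincaré inequality.** Let $u=Hf$. For $|k|\le4\ell_*$ put

$$e_k=\sum_\pm\int_{|y-k/4|\le4}\Big(|u\circ T^{\pm N}-u|^2+\sigma^2|\nabla u|^2\circ T^{\pm N}\Big)dm .$$

By Eq. (12) and area preservation, $\sum_ke_k\le CN^2\mathcal E(f)$.

Compare $u$ with $u\circ T^{\pm N}$ at $W$ and at $W_s^\pm$, and integrate $\nabla u$ along the contracted image of the curve. Equation (17) and the Jacobian bound give

$$\int_{B^\pm(\kappa/2)\cap\{|y-k/4|\le1\}}|u(W_s^\pm)-u(W)|^2\,dm(W)\le Ce_k.\tag{18}$$

Let $\Sigma_k=\{|y-k/4|\le1/4\}$, and define

$$\Sigma_k^-=\Sigma_k\cap B^-(\kappa),\qquad\Sigma_k^+=T^{-1}\Sigma_k\cap B^+(\kappa).$$

Each strip has area $\frac12$. By area preservation, the part removed from it has area at most $N\kappa(2N+2)\le3\times10^{-4}$.

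Take $Z\in\Sigma_k^-$ and $Z'\in\Sigma_k^+$, with angles in $[-\pi,\pi)$. The unstable curve of $Z$ is $y=y_0(Z)+O(1/L)$. The stable curve of $Z'$ is $y=y_1(Z')-\sin\theta+O(1/L)$. They cross at a point $W$ with $|\theta|<\pi/2$. This point belongs to both domains of Eq. (18).

Conversely, $W$ and the two angles determine $(Z,Z')$. For fixed angles, the map $W\mapsto(y_0(Z),y_1(Z'))$ has bounded derivative, by the slope and Jacobian bounds above. The area formula and Eq. (18) give

$$\int_{\Sigma_k^-}\int_{\Sigma_k^+}|u(Z)-u(Z')|^2\,dm\,dm\le Ce_k .$$

There are therefore constants $a_k$ with $\int_{\Sigma_k^-}|u-a_k|^2\le Ce_k$. Consecutive sets $\Sigma_k^-$ overlap in area at least $\frac18$, so $|a_{k+1}-a_k|^2\le C(e_k+e_{k+1})$. Summing with the Cauchy–Schwarz inequality and using Eq. (12), we find for $1\le\ell\le\ell_*$ that

$$\int_{\Sigma_k^-}|f-a_0|^2\,dm\le C\ell N^2\mathcal E(f),\qquad|k|\le4\ell.\tag{19}$$

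**The mass held by the islands.** Apply Eq. (19) to $f=\min(G_n,h)$, with $h=A_1/\ell$ and $n\ge A_2N^2\ell^2$. Equation (13) gives $\mathcal E(f)\le h/n$. The right side of Eq. (19) is then at most $Ch^2/(A_1A_2)$.

Since $f$ has mass at most one, one of these strips carries mass at most $C/\ell$. For large constants $A_1,A_2$ this forces $a_0\le h/2$. Applying Eq. (19) to the strips that cover $|y|\le1$ then gives

$$\int_{\{G_n>h\}}\rho_0\,dm\le10^{-2}.$$

Let $G^+=(G_n-h)_+$. On $\{G_n>h\}$, the identity $(n+1)G_n=\rho_0+nQG_n$ implies

$$(n+1)G^+\le\rho_0+nQG^+ .$$

Integrating over that set gives $\int G^+dm\le10^{-2}$. This bound covers the whole phase space, islands included.

The strip $|y|\le\ell/(200A_1)$ thus carries at most $0.02$ of $G_n$, and less than $0.1$ of $\bar\rho_n$. Hence $I_{\rm rms}\ge c\epsilon\ell$. Choosing $\ell=\min\{\ell_*,\sqrt{n/A_2}/N\}$ proves Eq. (6). If this $\ell$ is below one, Eq. (6) follows directly from $\rho_j\le\frac12$. Result 2 is proved.

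### D. Order parameter

To obtain the prefactor we must reach the border of the sea, where no hyperbolicity estimate is available. We use instead the principle, familiar from mixing by flows [20], that slow relaxation under weak noise requires an invariant with square-integrable gradient. The following statement excludes the invariants that could obstruct transport.

**Lemma.** Let $K>K_c$ and $\Pi=2\pi/K$. Suppose $w\in H^1_{\rm loc}$ satisfies $w\circ S_K=w$ and $w(\theta,v+\Pi)=w(\theta,v)+\mu$ for a constant $\mu$. Then $\mu=0$.

*Proof.* Otherwise normalize $\mu=1$. Let $w_i\to w$ be mollifications. By periodicity and the coarea formula, the mean length of the level sets $\{w_i=a\}$, $0<a<1$, is bounded independently of $i$. Choose a regular level of bounded length. It separates the two ends of the cylinder, so it contains a spanning curve.

After a translation by a multiple of $\Pi$, this curve $\Gamma_i$ lies in a fixed strip $|v|\le C_0$, and $w_i$ has a constant value $a_i$ on it. Its translate $\Gamma_i'$ by $\Pi$ lies above it, and $w_i=a_i+1$ there.

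By (B), some iterate $S_K^j$ carries a point from $v<-C_0$ to $v>C_0+\Pi$. The integer $j$ is independent of $i$. By exactness, $S_K^j\Gamma_i$ meets $\Gamma_i$. It must also meet $\Gamma_i'$, because otherwise the whole region below $S_K^j\Gamma_i$ would lie below $\Gamma_i'$.

Put $d_i=w_i-w_i\circ S_K^{-j}$, which tends to zero in $H^1_{\rm loc}$. Every circle of radius $\varrho<1$ about a point of $S_K^j\Gamma_i\cap\Gamma_i'$ meets both curves. On that circle, $1\le\operatorname{osc}w_i+\max|d_i|$. Hence

$$1\le C\varrho\oint|\nabla w_i|^2+C\oint\big(\varrho|\nabla d_i|^2+\varrho^{-1}d_i^2\big).$$

Divide by $\varrho$ and integrate over $[\varrho_0,1]$, as in the Courant–Lebesgue lemma. Letting $i\to\infty$ gives $\ln(1/\varrho_0)\le C$ for every $\varrho_0>0$, a contradiction. ∎

**The limiting profile.** Take any sequence with $\epsilon,\sigma\to0$ along which $\tau$ converges to a positive number. Constants may now depend on that number. Put $f=\bar\rho_n/\delta$ and $u=Hf$. Equations (12) and (14) give

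$$\|\nabla u\|^2\le C\delta,\qquad\|u-f\|^2+\|u\circ T-u\|^2\le C\delta\sigma^2.\tag{20}$$

Let $g_\epsilon(x)$ be the angular mean of $u$ at $y=x/\delta$. It is a probability density, and $\int|g_\epsilon'|^2dx\le C$. Along a subsequence, $g_\epsilon$ converges locally uniformly to some $g\in H^1(\mathbb R)$. The Poincaré inequality in $\theta$ also gives

$$\int|f-g_\epsilon(\delta y)|^2dm\le C\delta.\tag{21}$$

Thus $g$ is the limiting density of the time-averaged distribution of $x$.

**The profile is flat on $|x|\le x_c$.** Pass to a subsequence along which the finite measures $\delta^{-1}|\nabla u|^2dm$, projected onto $x$, converge to a measure $\nu$. At almost every $x\in(0,x_c)$, the function $g$ is differentiable and $\nu([x-r,x+r])=O(r)$. Fix such a point, and put $K=K(x)>K_c$.

Let $r\to0$ so slowly that $\delta$, $\sigma^2$ and $\sup_{[0,x_c]}|g_\epsilon-g|$ are all $o(r)$, and that

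$$\int_{|\delta y-x|\le2r}|\nabla u|^2dm\le Cr\delta .$$

Relabel the resonances in $|\delta y-x|\le r$ as $y_1,\dots,y_M$, so that $M\delta\sim2r/\Pi$. Define

$$w_\epsilon(\theta,v)=\frac1{M\delta}\sum_{k=1}^Mu(\theta,y_k+v)-\text{const},$$

with zero mean on $|v|\le1$. We estimate $w_\epsilon$ on an arbitrary fixed strip in $v$.

First, the Cauchy–Schwarz inequality gives $\|\nabla w_\epsilon\|^2\le Cr\delta/(M\delta^2)\le C$.

Second, composition with a map that is $C^1$-close to the identity changes $u$ in $L^2$ by at most $o(1)\|\nabla u\|$, the latter norm taken on a slightly larger strip. Equations (4) and (20) therefore give

$$\|w_\epsilon\circ S_K-w_\epsilon\|\le\frac C{\sqrt{r\delta}}\Big(o(1)\sqrt{r\delta}+\sigma\sqrt\delta\Big)\to0 .$$

Third, $y_{k+1}-y_k=\Pi+o(1)$, so the same observation makes the sum telescope:

$$w_\epsilon(\theta,v+\Pi)-w_\epsilon(\theta,v)=\frac{u(\theta,y_{M+1}+v)-u(\theta,y_1+v)}{M\delta}+o(1).$$

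By the local Poincaré inequality, $u(\theta,y_k+v)$ differs from $g_\epsilon(\delta y_k)$ in $L^2$ by $O(\sqrt{r\delta})=o(r)$. The right side thus converges to $\Pi g'(x)$.

A weak limit of $w_\epsilon$ satisfies the hypotheses of the Lemma, so $g'(x)=0$. By symmetry and continuity, $g=g(0)$ on $|x|\le x_c$.

**The profile never exceeds $g(0)$.** Take $h>g(0)$ and $f_2=(f-h)_+$. Equation (21) and the convergence of $g_\epsilon$ show that $\langle f_2,\rho_0\rangle\to0$. By Eq. (13),

$$\mathcal E(f_2)\le\frac{\langle f_2,\rho_0\rangle}{n\delta}=o(\delta\sigma^2).$$

By Eq. (12), the $x$-derivative of the angular mean of $Hf_2$ tends to zero in $L^2(dx)$. That mean converges locally in $L^2$ to $(g-h)_+$. The latter function is therefore constant, and hence zero.

**The second moment.** Choose $x_r<b<\min(R,\sqrt3\,x_c)$, which Eq. (5) permits. We have $g=g(0)$ on $|x|\le x_c$ and $0\le g\le g(0)$ elsewhere. Comparison with flat profiles gives

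$$\int_{-b}^b\Big(x^2-\frac{x_c^2}3\Big)g\,dx\ge0,\qquad\int_{-b}^b\Big(x^2-\frac{b^2}3\Big)g\,dx\le0 .$$

By Eq. (15), the mass outside $[-b,b]$ is at most $C\tau^{1/4}$, with $C$ independent of $\tau$. Every limit of $(I^R_{\rm rms}/\epsilon^\alpha)^2$ therefore lies between $x_c^2/3-C\tau^{1/4}$ and $b^2/3+C\tau^{1/4}$.

Choose $b$ close to $x_r$, and then $\tau_1$ small. The sequence was arbitrary, so Result 3 follows.

### E. The universal curve

Now $\sigma$ is fixed, and constants may depend on it. We use the corrector method of homogenization [21].

Put $p=\Omega(y)$, $\Lambda=-\operatorname{sgn}(x)K(x)$ and $\Delta=\sin\theta+\sigma\xi^y$. Freezing $x\ne0$ gives a chain on the torus,

$$\theta'=\theta+p+\Lambda\sin\theta+\sigma\xi^\theta,\qquad p'=p+\Lambda\Delta .$$

Its transition operator $P$ preserves the uniform measure. It has a positive smooth kernel that depends smoothly on $\Lambda$. The corrector $\chi=\sum_{j\ge0}P^j\sin\theta$ is therefore smooth in $(x,\theta,p)$, has zero mean, and solves $(1-P)\chi=\sin\theta$.

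**The coefficient.** In this paragraph, expectations include the uniform average over the torus. For each value of the noise, the step preserves that average, so $\mathbb E[\xi^y\chi(\theta',p')]=0$. Equation (9) can then be written in three equivalent forms:

$$D=\mathbb E\big[\tfrac12\Delta^2+\Delta\,\chi(\theta',p')\big]=\tfrac12\mathbb E\big[\Delta+\chi(\theta',p')-\chi(\theta,p)\big]^2=\tfrac{\sigma^2}2-\tfrac14+\langle\sin\theta,\chi\rangle.\tag{22}$$

The bracket in the second form has covariance $\sigma$ with $\xi^y$, so $D\ge\sigma^2/2$. The noise in the angle gives

$$\langle\sin\theta,\chi\rangle=\langle\chi,(1-P)\chi\rangle\ge(1-e^{-\sigma^2})\langle\sin\theta,\chi\rangle^2 ,$$

so $D\le C$.

The function $P\sin\theta$ contains only the frequencies $\pm1$ in $p$. It is orthogonal to $\sin\theta$, and $\|P^2\sin\theta\|\le e^{-K^2\sigma^2/2}$. For $K\ge1$, each further step contracts functions of zero mean by $e^{-\sigma^2/2}$. Hence $D\to\frac14+\frac{\sigma^2}2$ as $x\to0$.

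**The limit equation.** Let $\phi'$ be smooth, with compact support avoiding $x=0$. Define

$$\psi=\phi(x)+\delta\phi'(x)\,\chi(x,\theta,\Omega(y)).$$

One step changes $x$ by $\delta\Delta$. It moves $(\theta,p)$ as the frozen chain does, up to corrections of order $\delta$. Gaussian jumps larger than $\delta^{-1/2}$ contribute only $O(e^{-c/\delta})$.

In Taylor's formula the term of order $\delta$ is $\phi'[\sin\theta+(P-1)\chi]=0$. What remains is

$$(Q^*-1)\psi=\delta^2(\mathcal A\,\phi''+\mathcal B\,\phi')+O(\delta^3).\tag{23}$$

The coefficients $\mathcal A,\mathcal B$ are smooth in $(x,\theta,p)$ and independent of $\phi$. Here $\mathcal A$ is the noise average of $\frac12\Delta^2+\Delta\chi(\theta',p')$, so its torus mean is $\bar{\mathcal A}=D$. The remainder has Gaussian decay away from the support of $\phi'$.

Area preservation and the zero mean of $\Delta$ imply $\int(Q^*-1)\psi\,dm=0$. Averaging over the fast variable $p$ gives $\int(D\phi''+\bar{\mathcal B}\phi')\,dx=0$ for every such $\phi$. Hence $\bar{\mathcal B}=\partial_xD$.

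Fix $s>0$ and take $n=\lceil1/(s\delta^2)\rceil$. Equations (20) and (21) hold for $f=G_n/\delta$, and they give a subsequential limit $g\in H^1$. Pair $(1-Q)G_n=(\rho_0-G_n)/n$ with $\psi$, taking $\phi$ of compact support. Equation (23) yields

$$s\int g\phi\,dx+\int Dg'\phi'\,dx=s\,\phi(0).$$

These test functions, which are constant near the origin, are dense in $H^1(\mathbb R)$. The equation therefore has the unique solution $g=s\int_0^\infty e^{-st}\mathcal P(\cdot,t)\,dt$.

The continuity theorem for Laplace transforms now gives convergence of the time-averaged distribution of $x$. The limit has mass one, so Eq. (10) follows.

Finally, rescale $x$ by $\sqrt t$. As $t\to0$ the coefficient tends boundedly to $\frac14+\frac{\sigma^2}2$, so the rescaled solution tends to the corresponding Gaussian. Aronson's Gaussian upper bound [22] gives convergence of the second moments. This proves the short-time law and completes Result 4.

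## VI. DISCUSSIONS

The heuristic theory [5–7] rests on two assumptions: a wall at $K\approx0.9716$, and constant diffusion below it. Result 1 confirms the wall within the interval of Eq. (5). Result 3 shows that the second assumption is not needed for the plateau. The profile becomes flat wherever the local standard map has no invariant spanning curve, however severe its partial barriers are. The full scaling curve is governed by the coefficient $D(K(x))$ of Result 4.

Three matters are not settled here.

1. At $\sigma=0$ we prove the size of the chaotic domain, and hence the upper bound on $I_{\rm rms}$. We do not prove a matching lower bound on $I_{\rm rms}$.
2. The exponents $\beta$ and $z$ are proved as equalities at fixed noise. For noise as small as a power of $\epsilon$, we show that growth is at least diffusive and that saturation occurs by time $\epsilon^z$, both up to logarithms. Faster growth caused by accelerator modes is not excluded.
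3. The two ends of the interval in Eq. (8) coincide if $K_r=K_c$. That equality is an open question about the standard map.

## VII. FINAL REMARKS

For every $\gamma>0$, the order parameter of the mapping under vanishing noise obeys

$$I_{\rm sat}\simeq\frac1{\sqrt3}\Big(\frac{\gamma\epsilon}{K_*}\Big)^{1/(1+\gamma)},\qquad0.9716\le K_*\le\frac{63}{64},$$

in the precise sense of Eq. (8). The noise may vanish arbitrarily faster than $\epsilon$. The order parameter tends continuously to zero at the transition, while its finite-difference susceptibility diverges as $\epsilon^{-\gamma/(1+\gamma)}$. These are the two signatures of a continuous transition proposed in Ref. [1]. Here they follow from the dynamics, with no random-phase assumption.
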